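\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\pO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\pQ}{\mathcal{Q}}
\newcommand{\pT}{\mathcal{T}}
\newcommand{\pV}{\mathcal{V}}
\newcommand{\tnk}{\mathrm{TN}_k}
\newcommand{\bi}{{\bar\imath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Instanton Bundles and Bows by Relative Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
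\maketitle

\begin{abstract}
Cherkis and Hurtubise classified the flagged holomorphic bundles associated with instantons on multi-Taub-NUT space in terms of sheaves on the Riemann sphere or, equivalently, bow complexes. We give a short proof of their correspondence, for all the classical groups. The bundle embeds canonically in a sheaf pulled back from the sphere. The quotient gives the bifundamental data of the bow, and the flags give the fundamental data. Each step is visibly reversible, and no resolution of the diagonal is used. The orthogonal and symplectic cases follow from one identity between resolvents.
\end{abstract}

\section{Introduction}

This paper concerns the holomorphic classification of instantons on the multi-Taub-NUT space $\tnk$. On $\bR^4$, the construction of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM} reduces instantons to matrices. On $\tnk$ the corresponding objects are the bows of Cherkis \cite{Cherkis}, to which Nakajima and Takayama \cite{NT} gave a quiver description. The link between such data and flagged bundles was worked out for monopoles by Hurtubise and Murray \cite{Hurtubise,HM}, for calorons by Charbonneau and Hurtubise \cite{Charbonneau} and by Takayama \cite{Takayama}, and for $SU(2)$ on $\mathrm{TN}_1$ in \cite{CH17}.

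The general case is due to Cherkis and Hurtubise \cite{CH}. They compactify $\tnk$ to a conic bundle $\pi:X\to\bP^1$ with two distinguished sections, and their main theorem is a bijection between
\begin{itemize}
\item vector bundles $E$ on $X$ with a full flag along each section, suitably trivial at infinity;
\item chains of sheaves $Q_0\leftarrow P_1\to Q_1\leftarrow\cdots\to Q_n$ on $\bP^1$, closed up by two maps between $Q_0$ and $Q_n$, and subject to a nondegeneracy condition.
\end{itemize}
They translate the chains into matrices, and extend the result to $SO(n)$ and $Sp(n/2)$. Their proof resolves the diagonal of the singular threefold $X\times_{\bP^1}X$ by a complex involving both flags and all the singular fibres. It then uses Grothendieck--Riemann--Roch, and, for the pairings, residue computations with cocycles.

We prove the same results (Theorems \ref{main}, \ref{matrix} and \ref{classical}) by treating the geometry and the flags separately:
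\begin{itemize}
\item Relative duality gives a sequence $0\to E\to\pi^*P\to G\to0$, with $G$ supported on fibres.
\item The sheaf $G$ is the same thing as its restrictions $Q_0,Q_n$ to the two sections, with two maps between them.
\item The flags become filtrations of $P$, and a sheaf with two transverse filtrations is the same thing as a chain.
\end{itemize}
The first two steps do not involve the flags, and the third does not involve $X$. Each is an equivalence, so there is no further need to check that the two directions of the correspondence are inverse.

Several ingredients are borrowed. The sheaves $P_i,Q_i,R$, the matrices $\Phi,\Psi$ below and the formulae for the pairings are those of \cite{CH}, although we use no result of that paper. The matrices $\Phi,\Psi$ form a matrix factorisation in the sense of Eisenbud \cite{Eisenbud}. Our first two steps are an elementary form, for this surface, of Kuznetsov's decomposition of the derived category of a quadric fibration \cite{Kuznetsov}. His proof resolves the diagonal, and we do not use his theorem. Treating $SO$ and $Sp$ bundles as self-dual framed bundles is a standard device; see \cite{Nakajima}.

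Like the bijection in \cite{CH}, our results are purely holomorphic. We do not revisit the analysis that produces a bundle on $X$ from a connection \cite[Theorem 3.1]{CH}, nor the Kobayashi--Hitchin correspondences on either side.

\section{The Taub-NUT surface}

\subsection{The compactification}

Fix distinct points $z_1,\dots,z_k\in\bC$, put $p(\eta)=\prod_j(\eta-z_j)$, and let
\[\tnk=\{(\eta,\xi,\psi)\in\bC^3:\ \xi\psi=p(\eta)\}.\]
Let $X$ be the blow-up of $\bP^1_\eta\times\bP^1_\xi$ at the points $(z_j,0)$, and $\pi:X\to\bP^1$ the projection to $\eta$. The proper transforms of $\xi=0$ and $\xi=\infty$ are disjoint sections $C_0$ and $C_\infty$. Put $C=C_0+C_\infty$ and $F=\pi^{-1}(\infty)$, so that $\tnk=X\setminus(C\cup F)$. The fibre over $z_j$ consists of the exceptional curve $D_{j,\xi}$, which meets $C_0$, and a curve $D_{j,\psi}$, which meets $C_\infty$. In particular, \emph{every component of every fibre meets $C$}.

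Away from $F$, multiplication by the coordinates gives maps
\[\xi:\pO(C_0)\to\pO(C_\infty),\qquad \psi:\pO(C_\infty)\to\pO(C_0).\]
The first vanishes only on the $D_{j,\xi}$, so is invertible near $C_\infty$. Likewise the second is invertible near $C_0$.

\subsection{Direct images and duality}

All sheaves are coherent, and we work algebraically, by GAGA. We identify $C_0$ and $C_\infty$ with $\bP^1$ by $\pi$. The map $\pi$ is flat, and $R\pi_*\pO=\pO$. The projection formula and the restriction sequences of the two sections therefore give, for any sheaf $N$ on $\bP^1$,
\begin{equation}\label{push}
\begin{gathered}
R\pi_*(\pi^*N)=N,\qquad R\pi_*(\pi^*N(-C_0))=R\pi_*(\pi^*N(-C_\infty))=0,\\
\pi_*(\pi^*N(-C))=0,\qquad R^1\pi_*(\pi^*N(-C))=N.
\end{gathered}
\end{equation}
We normalise the last identification so that the connecting map from $\pi_*(\pi^*N|_C)=N\oplus N$ is the value on $C_\infty$ minus the value on $C_0$.

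The form $d\xi\wedge d\eta/\xi$ shows that $K_X=-C-2F$, so the relative dualising sheaf is $\pO(-C)$. Grothendieck duality for $\pi$ (\cite[Theorem 3.34]{Huybrechts}, \cite{Kleiman}) then says that, for sheaves $E$ on $X$ and $N$ on $\bP^1$, twisting by $-C$ and applying $R^1\pi_*$ is a bijection
\begin{equation}\label{duality}
\Hom(E,\pi^*N)\xrightarrow{\ \sim\ }\Hom(R^1\pi_*E(-C),N).
\end{equation}

\section{Instanton bundles and their direct images}

\begin{definition}
An \emph{instanton bundle} is a vector bundle $E$ of rank $n\geq1$ on $X$, with full flags of subbundles $E_{0,i}\subset E|_{C_0}$ and $E^{\infty,i}\subset E|_{C_\infty}$, indexed by rank. We require that $E|_F$ and all the $E^{\infty,i}$ be trivial, and that the flags be transverse in a trivialisation of $E|_F$.
\end{definition}

These are the properties obtained in \cite[Theorem 3.1]{CH} and its proof. Triviality on $F$ and $C_\infty$ forces $c_1(E)=\sum_j n_jD_{j,\xi}$ for some integers $n_j$. Put $m_0=c_2(E)$ and $m_i=\deg(E_{0,i}/E_{0,i-1})$.

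Let $E_i^j\subset E$ be the sheaf of sections with values in $E_{0,i}$ along $C_0$ and in $E^{\infty,j}$ along $C_\infty$. Thus $E_0^n=E(-C_0)$ and $E_n^0=E(-C_\infty)$. Set
\begin{equation}\label{PQ}
Q_i=R^1\pi_*E_i^{n-i}\quad(0\le i\le n),\qquad P_i=R^1\pi_*E_{i-1}^{n-i}\quad(1\le i\le n).
\end{equation}
These are $Q_i^{n-i}$ and $P_{i-1}^{n-i}$ in the notation of \cite{CH}. The inclusions induce maps $f_i:P_i\to Q_{i-1}$ and $g_i:P_i\to Q_i$. Multiplication by $\xi$ and $\psi$ induces maps $M_\xi:Q_n\to Q_0$ and $M_\psi:Q_0\to Q_n$, at first away from $\infty$. We now axiomatise this structure.

\begin{definition}
Call a sheaf on $\bP^1$ \emph{finite} if it is torsion and supported away from $\infty$.
\begin{itemize}
\item A \emph{chain} is a diagram of surjections
\[Q_0\xleftarrow{f_1}P_1\xrightarrow{g_1}Q_1\xleftarrow{f_2}\cdots\xleftarrow{f_n}P_n\xrightarrow{g_n}Q_n\]
whose kernels are line bundles, with the $Q_i$ finite.
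\item A \emph{pair} consists of finite sheaves $Q_0,Q_n$ and maps $M_\xi:Q_n\to Q_0$, $M_\psi:Q_0\to Q_n$, both of whose composites are multiplication by $p(\eta)$.
\item A \emph{zigzag} is a chain with $\ker f_i\cong\pO$ for all $i$, whose two ends are given the structure of a pair.
\end{itemize}
\end{definition}

A pair defines two sheaves on $X$,
\[\pT=\pi^*Q_0(C_0)\oplus\pi^*Q_n(C_\infty),\qquad \pT'=\pi^*Q_0(C_\infty)\oplus\pi^*Q_n(C_0),\]
and maps
\[\Phi=\begin{pmatrix}\psi&M_\xi\\-M_\psi&-\xi\end{pmatrix}:\pT'\to\pT,\qquad
\Psi=\begin{pmatrix}\xi&M_\xi\\-M_\psi&-\psi\end{pmatrix}:\pT\to\pT',\]
with $\Phi\Psi=0$ and $\Psi\Phi=0$. Let $R$ be the cokernel of $\Psi:\pT(-C)\to\pT'(-C)$. Then $\Phi$ maps $R$ to $\pT(-C)\subset\pi^*Q_0\oplus\pi^*Q_n$. For a zigzag, put
\[\pP=R\oplus\bigoplus_{i=1}^n\pi^*P_i,\qquad \pQ=\bigoplus_{i=0}^n\pi^*Q_i,\]
and let $\delta:\pP\to\pQ$ be $\Phi$ on $R$ and $f_i-g_i$ on $\pi^*P_i$. The zigzag is \emph{nondegenerate} if $\delta$ is surjective and $\Tor_1(\bC_x,\pP)\to\Tor_1(\bC_x,\pQ)$ is injective for every $x\in X$.

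In what follows, an \emph{equivalence} is an equivalence of categories whose morphisms are the isomorphisms.

\begin{theorem}[{\cite[Proposition 3.8, Theorems 4.2 and 4.3]{CH}}]\label{main}
The construction \eqref{PQ} is an equivalence between instanton bundles and nondegenerate zigzags. The bundle is recovered from an exact sequence
\[0\to E\to\pP\xrightarrow{\ \delta\ }\pQ\to0.\]
Moreover $\ker g_i\cong\pO(m_i)$, the sheaf $Q_i$ has length
\[d_i=m_0+\tfrac12\sum_jn_j(n_j+1)-(m_1+\dots+m_i),\]
and $P_i$ has rank one and degree $d_{i-1}$. Finally, $n_j$ is the length of $Q_0$ at $z_j$ minus that of $Q_n$.
\end{theorem}

Surjectivity of $\delta$ is implicit in the exact sequence of \cite[Theorem 4.2]{CH}. It has to be listed among the conditions; see Remark \ref{onto}.

\section{Rebuilding the bundle}

\subsection{The embedding in a pull-back}

Let $\pV$ be the category of sheaves $G$ on $X$ that are supported on finitely many fibres other than $F$ and satisfy $H^0(G(-C))=H^1(G(-C))=0$. For sheaves with such support, this condition is the same as $R\pi_*G(-C)=0$.

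\begin{lemma}\label{embed}
Taking kernels is an equivalence from surjections $\phi:\pi^*P\to G$, with $P$ a sheaf on $\bP^1$, $G\in\pV$ and $\ker\phi$ locally free, to vector bundles $E$ on $X$ trivial on $F$. One has $P=R^1\pi_*E(-C)$.
\end{lemma}

\begin{proof}
Given $E$, put $P=R^1\pi_*E(-C)$, and let $u:E\to\pi^*P$ correspond to the identity under \eqref{duality}. By cohomology and base change, $E$ is a pull-back over a neighbourhood of $\infty$. There $u$ is an isomorphism, by \eqref{push}. Hence $u$ is injective, and we have
\begin{equation}\label{basic}
0\to E\xrightarrow{u}\pi^*P\xrightarrow{\phi}G\to0,
\end{equation}
with $G$ supported on finitely many fibres other than $F$. Any such sequence gives an exact sequence
\[0\to\pi_*G(-C)\to R^1\pi_*E(-C)\to P\to R^1\pi_*G(-C)\to0.\]
Here the middle map is the identity, so $G\in\pV$.

Conversely, given $\phi$, its kernel $E$ equals $\pi^*P$ near $F$, so is trivial on $F$. The same sequence identifies $P$ with $R^1\pi_*E(-C)$. By the injectivity of \eqref{duality}, the inclusion of $E$ is then the map $u$.
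\end{proof}

\subsection{The structure of the quotient}

We first make three observations about $\pV$.

(a) \emph{The category $\pV$ is closed under images, kernels and cokernels.} On sheaves with one-dimensional support, $H^0$ is left exact and $H^1$ is right exact. This deals with images, and the long exact sequence deals with the rest.

(b) \emph{A sheaf $G\in\pV$ has no nonzero subsheaf with finite support}, since $H^0(G(-C))=0$. So a local equation of $C$ is not a zero divisor on $G$, and restriction to $C$ is exact on $\pV$. The restriction sequences and the vanishing of $R\pi_*G(-C)$ now give
\begin{equation}\label{restr}
\pi_*G(-C_0)=G|_{C_\infty},\quad \pi_*G(-C_\infty)=G|_{C_0},\quad \pi_*G=\pi_*G(-C_0)\oplus\pi_*G(-C_\infty).
\end{equation}

(c) \emph{If $G\in\pV$ and $G|_C=0$, then $G=0$.} Indeed the support of $G$ misses $C$, so contains no component of a fibre, so is finite.

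Thus exactness of a complex in $\pV$ can be tested along $C$.

\begin{lemma}\label{pair}
Sending $G$ to $Q_0=\pi_*G(-C_0)$ and $Q_n=\pi_*G(-C_\infty)$, with the maps induced by $\xi$ and $\psi$, is an equivalence from $\pV$ to pairs. Its inverse is $\coker\Phi$. The map $\Psi$ embeds $G=\coker\Phi$ in $\pT'$, and there is an exact sequence
\begin{equation}\label{Rseq}
0\to R\xrightarrow{\Phi}\pi^*Q_0\oplus\pi^*Q_n\to G\to0.
\end{equation}
\end{lemma}

\begin{proof}
Start with a pair. By \eqref{push}, $\pT$ and $\pT'$ lie in $\pV$, and hence so does $G=\coker\Phi$. Near $C_\infty$, where $\xi$ is invertible, one reads off from the matrices that
\[\ker\Psi=\im\Phi=\{(-\xi^{-1}M_\xi b,\ b)\},\qquad \ker\Phi=\im\Psi=\{(a,\ -\xi^{-1}M_\psi a)\}.\]
So there the periodic complex $(\Phi,\Psi)$ is exact, and the summand $\pi^*Q_0(C_0)$ maps isomorphically to $G$. Near $C_0$ the same holds with $\psi$ and $\pi^*Q_n(C_\infty)$. It follows that the complex is exact everywhere. It also follows, by \eqref{restr}, that the natural maps $Q_0\to\pi_*G(-C_0)$ and $Q_n\to\pi_*G(-C_\infty)$ are isomorphisms. The two columns of $\Phi$ say that $\psi$ and $\xi$ act on these as $M_\psi$ and $M_\xi$. So we recover the pair.

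Start instead with $G\in\pV$, and form its pair. The evaluation map $\pT\to G$ kills $\im\Phi$, by the definition of $M_\xi$ and $M_\psi$. The resulting map $\coker\Phi\to G$ induces the identity of the pair. By \eqref{restr} it is an isomorphism along $C$, hence everywhere.

Exactness of the periodic complex shows that $\Psi$ embeds $G$ in $\pT'$, and that $0\to R\to\pT(-C)\to G(-C)\to0$ is exact. This gives \eqref{Rseq}, because the quotient of $\pi^*Q_0\oplus\pi^*Q_n$ by $\pT(-C)$ maps isomorphically to $G/G(-C)=G|_C$.
\end{proof}

\subsection{The flags}

\begin{lemma}\label{flags}
Chains are equivalent to the following data: a sheaf $P$ on $\bP^1$; surjections $f:P\to Q_0$ and $g:P\to Q_n$ onto finite sheaves, with locally free kernels of rank $n$; and full flags of subbundles $L^j\subset\ker f$ and $L_i\subset\ker g$, transverse at $\infty$. Under this equivalence,
\begin{equation}\label{quot}
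Q_i=P/(L_i\oplus L^{n-i}),\qquad P_i=P/(L_{i-1}\oplus L^{n-i}),
\end{equation}
so that $\ker g_i=L_i/L_{i-1}$ and $\ker f_i=L^{n-i+1}/L^{n-i}$.
\end{lemma}

\begin{proof}
Given a chain, let $P$ be the sheaf of tuples $s=(s_i)\in\bigoplus P_i$ with $g_is_i=f_{i+1}s_{i+1}$ for $0<i<n$. Such a tuple has a well-defined image $q_i$ in each $Q_i$. Put $fs=q_0$, $gs=q_n$, and
\[L_i=\{s:\ q_i=0,\ s_j=0\text{ for }j>i\},\qquad L^{n-i}=\{s:\ q_i=0,\ s_j=0\text{ for }j\le i\}.\]
Since all the maps in the chain are surjective, $P$ surjects onto each $P_i$ and $Q_i$. A tuple with $q_i=0$ can be cut in two at $Q_i$, and this gives \eqref{quot}. Hence the successive quotients of the two filtrations are line bundles. The flags are transverse at $\infty$ because the $Q_i$ vanish there.

Conversely, take $P$ with its flags. The sheaf $L_i\cap L^{n-i}$ is torsion-free and vanishes near $\infty$, so it is zero. Thus \eqref{quot} defines a chain, with the stated kernels. The natural map from $P$ to the sheaf of tuples of this chain preserves both flags. It is the identity on their successive quotients and on $Q_n$, so it is an isomorphism of flagged sheaves.
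\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $G\in\pV$, with pair $(Q_0,Q_n)$. By adjunction and \eqref{restr}, a map $\phi:\pi^*P\to G$ is the same as a map $(f,-g):P\to Q_0\oplus Q_n$. It restricts to $f$ on $C_\infty$ and to $-g$ on $C_0$. By (b), the sequence \eqref{basic} stays exact on $C$, giving
\begin{equation}\label{onC}
0\to E|_{C_\infty}\to P\xrightarrow{f}Q_0\to0,\qquad 0\to E|_{C_0}\to P\xrightarrow{g}Q_n\to0.
\end{equation}
So flags on $E|_C$, transverse on $F$, are exactly the flags of Lemma \ref{flags}. An extension of trivial bundles on $\bP^1$ is trivial, so the $E^{\infty,j}$ are all trivial if and only if $\ker f_i\cong\pO$ for all $i$. The three lemmas therefore give an equivalence between instanton bundles and those zigzags for which $\phi$ is surjective with locally free kernel.

This condition is nondegeneracy. Indeed, for any zigzag the map $\bigoplus P_i\to\bigoplus_{0<i<n}Q_i$ given by $\delta$ is surjective, with kernel $P$. Together with \eqref{Rseq}, this shows that $\delta$ and $\phi$ have the same kernel and cokernel. Suppose they are surjective. As $\Tor_2(\bC_x,\pQ)=0$ by flatness of $\pi$, the kernel of $\Tor_1(\bC_x,\pP)\to\Tor_1(\bC_x,\pQ)$ is $\Tor_1(\bC_x,E)$. This vanishes exactly when $E$ is free at $x$.

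The equivalence is now proved, and it remains to recognise it as \eqref{PQ}. The connecting map of
\[0\to E(-C)\to E_i^j\to E_{0,i}\oplus E^{\infty,j}\to0\]
is the difference map $L_i\oplus L^j\to P$, by naturality under $u$. So $R^1\pi_*E_i^j=P/(L_i+L^j)$, compatibly with inclusions, and \eqref{quot} becomes \eqref{PQ}.

For $M_\xi$ and $M_\psi$, note that the connecting isomorphisms of \eqref{basic},
\[\pi_*G(-C_0)\to R^1\pi_*E(-C_0),\qquad \pi_*G(-C_\infty)\to R^1\pi_*E(-C_\infty),\]
commute with $\xi$ and $\psi$. They agree with the identifications just made. To see this, take a local section $s$ of $P$. Lift $fs$ locally to sections $s_\alpha$ of $\pi^*P(-C_0)$ that equal $s$ on $C_\infty$; this is possible because $\pi^*P(-C)\to G(-C)$ is surjective. The cocycle $s_\beta-s_\alpha$ represents $s$ in $R^1\pi_*E(-C)$, and the coboundary of $fs$ in $R^1\pi_*E(-C_0)$. The argument for $g$ is the same, the sign in $-g$ cancelling the sign attached to $C_0$ after \eqref{push}.

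Finally, $\ker g_i=E_{0,i}/E_{0,i-1}$, so $\deg P_i=d_{i-1}=d_i+m_i$. By Riemann--Roch on $X$,
\[d_0=-\chi(E(-C_0))=c_2-\tfrac12c_1^2+c_1\cdot(C_0+\tfrac12K_X)=m_0+\tfrac12\sum_jn_j(n_j+1).\]
The sheaf $G$ is $\pi^*Q_0$ near $C_\infty$ and $\pi^*Q_n$ near $C_0$. Its multiplicities along $D_{j,\psi}$ and $D_{j,\xi}$ are therefore the lengths at $z_j$ of $Q_0$ and $Q_n$. Their difference is $-c_1(G)\cdot D_{j,\psi}=c_1(E)\cdot D_{j,\psi}=n_j$. \qed

\section{Matrices and bows}

\subsection{The matrices}

A \emph{framing} of an instanton bundle is a basis $e_1,\dots,e_n$ of $H^0(E|_F)$ such that, over $\infty$, $E_{0,i}$ is spanned by $e_1,\dots,e_i$ and $E^{\infty,n-i}$ by $e_{i+1},\dots,e_n$. Near $F$ we have $E=\bigoplus\pi^*P_i$, so a framing is the same as a trivialisation of each $\ker f_i$.

A framed bundle has no automorphism but the identity. Indeed, an automorphism is the identity at $F\cap C_\infty$, hence on the trivial bundle $E|_{C_\infty}$, hence on the generic fibre.

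\begin{definition}
A \emph{bow datum} $B$ consists of finite-dimensional vector spaces $V_0,\dots,V_n$ with endomorphisms $\beta_i$, and maps
\begin{gather*}
A_i:V_{i-1}\to V_i,\qquad\alpha_i:\bC\to V_i,\qquad\gamma_i:V_{i-1}\to\bC\qquad(1\le i\le n),\\
M_\xi:V_n\to V_0,\qquad M_\psi:V_0\to V_n.
\end{gather*}
The last two are required to intertwine $\beta_0$ and $\beta_n$, and
\begin{equation}\label{rel}
\beta_iA_i-A_i\beta_{i-1}=\alpha_i\gamma_i,\qquad M_\xi M_\psi=p(\beta_0),\qquad M_\psi M_\xi=p(\beta_n).
\end{equation}
Write $\bi=n+1-i$. The \emph{transpose} $B'$ is the bow datum with $V'_i=V_{n-i}^*$ and
\[\beta'_i=\beta_{n-i}^T,\quad A'_\bi=A_i^T,\quad\alpha'_\bi=\gamma_i^T,\quad\gamma'_\bi=-\alpha_i^T,\quad M'_\xi=M_\xi^T,\quad M'_\psi=M_\psi^T.\]
We call $B$ \emph{nondegenerate} if both $B$ and $B'$ satisfy the following conditions.
\begin{itemize}
\item[(N1)] For each $i$, no eigenvector of $\beta_{i-1}$ is killed by both $A_i$ and $\gamma_i$.
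\item[(N2)] For each $x=(\eta,\xi,\psi)\in\tnk$, the only $(v_i)\in\bigoplus V_i$ with
\[\beta_iv_i=\eta v_i,\quad A_iv_{i-1}=v_i,\quad\gamma_iv_{i-1}=0,\quad M_\xi v_n=\xi v_0,\quad M_\psi v_0=\psi v_n\]
for all $i$ is zero.
\end{itemize}
\end{definition}

Condition (N1), for $B$ and $B'$, is the genericity condition of \cite[Proposition 4.5]{CH}. Condition (N2) is an explicit form of the nondegeneracy of $\delta$.

\begin{theorem}\label{matrix}
Framed instanton bundles are equivalent to nondegenerate bow data, with $V_i=H^0(Q_i)$ and $\beta_i$ given by multiplication by $\eta$.
\end{theorem}

\begin{proof}
A finite sheaf is a vector space with an endomorphism. Consider an extension $0\to\pO\to P_i\to Q_{i-1}\to0$. Since $\pO(-1)$ has no cohomology, the sections of $P_i$ vanishing at $\infty$ map isomorphically to $V_{i-1}$, and $H^0(P_i)=V_{i-1}\oplus\bC$. Then $\eta\cdot(v,0)=(\beta_{i-1}v,\gamma_iv)$ for a unique $\gamma_i$, and the five lemma gives
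\begin{equation}\label{res}
P_i=\coker\Big(V_{i-1}\otimes\pO(-1)\xrightarrow{(\eta-\beta_{i-1},\,-\gamma_i)}(V_{i-1}\oplus\bC)\otimes\pO\Big).
\end{equation}
Every $\gamma_i$ arises in this way. A map $g_i:P_i\to Q_i$ is then a map $(v,c)\mapsto A_iv+\alpha_ic$ satisfying the first relation in \eqref{rel}.

The sections of $P_i$ killed by $\eta-z$ are the $(v,0)$ with $\beta_{i-1}v=zv$ and $\gamma_iv=0$. So (N1) for $B$ says that the $\ker g_i$ are torsion-free, that is, line bundles. Condition (N1) for $B'$ says that the $g_i$ are surjective. Thus zigzags with trivialised $\ker f_i$ are the same as bow data with (N1) for $B$ and $B'$.

It remains to decide when $\phi$ is surjective with locally free kernel $E$. Near $F$ this is automatic. Along $C$, the map $\phi$ is surjective because $f$ and $g$ are. Its kernel is locally free there, because $E|_C$ is locally free by \eqref{onC} and an equation of $C$ is not a zero divisor on $E\subset\pi^*P$.

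Now let $x=(\eta,\xi,\psi)\in\tnk$. A linear form on $\coker\delta\otimes\bC_x$ is a family $w_i\in V_i^*$ with
\[w_i\beta_i=\eta w_i,\quad w_iA_i=w_{i-1},\quad w_i\alpha_i=0,\quad w_0M_\xi=\xi w_n,\quad w_nM_\psi=\psi w_0.\]
So surjectivity is (N2) for $B'$. Assume it holds. For any sheaf $G'\in\pV$, the Koszul complex and (b) give $\Tor_2(\bC_x,G')\cong\Hom(\bC_x,G')=0$. Applying this to $G$ and to $\pT'/G$, we find that $\Tor_1(\bC_x,E)$ is the kernel of the map on $\Tor_1(\bC_x,-)$ induced by
\[\Psi\circ(f,-g)=(\xi f-M_\xi g,\ \psi g-M_\psi f):\pi^*P\to\pT'.\]
By flatness, $\Tor_1(\bC_x,\pi^*N)$ is the $\eta$-eigenspace of the coordinate acting on $N$. For $N=P$, it is the space of solutions of the first three equations in (N2). The displayed map imposes the last two. So $E$ is locally free if and only if $B$ satisfies (N2).
\end{proof}

\begin{remark}\label{onto}
The $\Tor$ condition alone does not give a bijection. Take $n=1$, $V_0=V_1=\bC$, $\beta_0=\beta_1=z$, $A_1=\gamma_1=M_\xi=1$, $\alpha_1=0$ and $M_\psi=p(z)\ne0$. Here $P_1=\pO(1)$, so the $\Tor$ condition holds by \eqref{Rseq}. But $\ker\delta=\pO$, whose own zigzag has $Q_0=Q_1=0$.
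\end{remark}

\subsection{The monad}

The monad of \cite{CH} follows formally. Over $\tnk$, use the matrices $\eta-\beta_i$, $\Psi$ and \eqref{res} to write presentations by trivial bundles
\[\mathcal A\xrightarrow{a}\mathcal B\to\pP\to0,\qquad0\to\mathcal C\xrightarrow{c}\mathcal D\to\pQ\to0.\]
The formula for $\delta$ lifts it to $d:\mathcal B\to\mathcal D$, and $da=cb$ for a unique $b$. In the complex
\[\mathcal A\xrightarrow{(a,-b)}\mathcal B\oplus\mathcal C\xrightarrow{(d,c)}\mathcal D\to0,\]
the map $(d,c)$ is surjective, and its kernel is the preimage of $E$ in $\mathcal B$. So the middle cohomology is $E$.

\subsection{Bow complexes}

A bow complex has one pair of bifundamental maps for each $z_j$, in place of the single pair $M_\xi,M_\psi$. That is, it has spaces $V_n=V_{n,0},\dots,V_{n,k}=V_0$ with endomorphisms $\beta_{n,j}$, and maps $M_{\xi_j}:V_{n,j-1}\to V_{n,j}$ and $M_{\psi_j}:V_{n,j}\to V_{n,j-1}$ such that
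\begin{equation}\label{nuts}
\beta_{n,j}=M_{\xi_j}M_{\psi_j}+z_j,\qquad\beta_{n,j-1}=M_{\psi_j}M_{\xi_j}+z_j.
\end{equation}

\begin{proposition}\label{factor}
Setting $M_\xi=M_{\xi_k}\cdots M_{\xi_1}$ and $M_\psi=M_{\psi_1}\cdots M_{\psi_k}$ is an equivalence from such data to pairs. One has $\dim V_{n,j}-\dim V_{n,j-1}=n_j$.
\end{proposition}

\begin{proof}
By \eqref{nuts}, all the maps intertwine the $\beta$'s, and the composites form a pair. We may therefore treat one generalised eigenvalue $z$ at a time. Choose $j$ with $z\ne z_i$ for all $i\ne j$. For $i\ne j$, the map $M_{\xi_i}$ is invertible and determines $M_{\psi_i}$. Use these maps to identify $V_{n,i}$ with $V_n$ for $i<j$, and with $V_0$ for $i\ge j$. Then
\[M_{\xi_j}=M_\xi,\qquad M_{\psi_j}=M_\psi\prod_{i\ne j}(\beta_0-z_i)^{-1},\]
and these formulae define the inverse. The dimensions follow from the last statement of Theorem \ref{main}.
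\end{proof}

\section{Orthogonal and symplectic bundles}

The dual $E^\vee$ of a framed instanton bundle is again one, with the annihilator flags and the framing $e'_\bi=e_i^*$. Let $E$ have bow datum $B$, and let $U\subset\bP^1$ be the complement of the eigenvalues of all the $\beta_i$. Over $U$ we have $E=\bigoplus\pi^*P_i$, and by \eqref{res} the sheaf $P_i$ is trivialised by
\[\rho_i(v,c)=\gamma_i(\eta-\beta_{i-1})^{-1}v+c.\]

\begin{proposition}\label{dual}
The framed bundle $E'$ of the transpose $B'$ is $E^\vee$, under the pairing $\langle s,t\rangle=\sum_i\rho_i(s_i)\rho'_\bi(t_\bi)$.
\end{proposition}

\begin{proof}
Over $U$ the pairing is perfect, and matches the flags and the framings. We show that it has no poles on $\tnk$. Put $r_i=(\eta-\beta_i)^{-1}$. The first relation in \eqref{rel} is the identity
\[r_i\alpha_i\gamma_ir_{i-1}=r_iA_i-A_ir_{i-1}.\]
For $v\in V_{i-1}$ and $w\in V_i^*$, it gives
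\begin{equation}\label{key}
\begin{split}
\rho_i(v,c)\,\rho'_\bi(w,c')&=(\gamma_ir_{i-1}v+c)(c'-wr_i\alpha_i)\\
&=(wA_i+c'\gamma_i)\,r_{i-1}v-w\,r_i(A_iv+\alpha_ic)+cc'.
\end{split}
\end{equation}
The formula $(v,w)_i=wr_iv$ defines an $\pO$-bilinear pairing of $\pi^*Q_i$ with $\pi^*Q'_{n-i}$, with values in rational functions modulo regular ones. Modulo regular functions, \eqref{key} reads
\[\rho_i(s_i)\rho'_\bi(t_\bi)\equiv(f_is_i,\ g'_\bi t_\bi)_{i-1}-(g_is_i,\ f'_\bi t_\bi)_i.\]
For local sections $s$ of $E$ and $t$ of $E'$, the sum over $i$ telescopes to
\[\langle s,t\rangle\equiv(fs,g't)_0-(gs,f't)_n.\]
Since $(fs,-gs)\in\im\Phi$, we can write $fs=\psi a+M_\xi b$ and $gs=M_\psi a+\xi b$ locally. Since $(f't,-g't)$ is killed by $\Psi'$, we have $\psi g't=M_\psi^Tf't$ and $M_\xi^Tg't=\xi f't$. Hence
\[(fs,g't)_0=(a,\psi g't)_0+(b,M_\xi^Tg't)_n=(M_\psi a+\xi b,\ f't)_n=(gs,f't)_n.\]

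So the pairing is regular on $\tnk\cup\pi^{-1}U$. The complement of this set is finite, so the pairing is regular on $X$. The last statement of Theorem \ref{main} gives $c_1(E')=-c_1(E)$. The determinant of the pairing is thus a nonzero section of a line bundle with $c_1=0$, and so vanishes nowhere. The flags match over $U$, hence everywhere.
\end{proof}

For $SO(n)$, put $\epsilon=1$ and $\epsilon_i=1$ for all $i$. For $Sp(n/2)$, put $\epsilon=-1$, with $\epsilon_i=1$ for $i\le n/2$ and $\epsilon_i=-1$ otherwise. In both cases $\epsilon_\bi=\epsilon\epsilon_i$.

An $SO(n)$ or $Sp(n/2)$ instanton bundle is an instanton bundle with a nondegenerate $\epsilon$-symmetric form for which $E_{0,i}^\perp=E_{0,n-i}$ and $(E^{\infty,i})^\perp=E^{\infty,n-i}$. Its determinant is trivial, since $\operatorname{Pic}X$ is torsion-free. In any framing $e_i$ pairs only with $e_\bi$, so we may rescale to have $\langle e_i,e_\bi\rangle=\epsilon_i$.

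\begin{theorem}[{\cite[Proposition 5.1]{CH}}]\label{classical}
On a framed instanton bundle $E$ with bow datum $B$, the following data are equivalent.
\begin{enumerate}
\item An $SO(n)$ or $Sp(n/2)$ form with $\langle e_i,e_\bi\rangle=\epsilon_i$.
\item Meromorphic pairings $\langle\,,\rangle_i$ of $P_i$ with $P_\bi$, satisfying $\langle s,t\rangle_i=\epsilon\langle t,s\rangle_\bi$ and $\langle e_i,e_\bi\rangle_i=\epsilon_i$, whose sum is regular and nondegenerate on $E$.
\item Perfect pairings $\{\,,\}_i:V_i\times V_{n-i}\to\bC$, satisfying $\{v,w\}_i=-\epsilon\{w,v\}_{n-i}$ and
\begin{equation}\label{adj}
\begin{aligned}
\{\beta_iv,w\}_i&=\{v,\beta_{n-i}w\}_i,&\qquad\{A_iv,w\}_i&=\{v,A_\bi w\}_{i-1},\\
\{M_\xi v,w\}_0&=\{v,M_\xi w\}_n,&\{M_\psi v,w\}_n&=\{v,M_\psi w\}_0,\\
\{v,\alpha_\bi\}_{i-1}&=\epsilon_i\gamma_iv,&\{\alpha_i,w\}_i&=-\epsilon_i\gamma_\bi w.
\end{aligned}
\end{equation}
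\end{enumerate}
The form on $E$ is $\sum_i\langle\,,\rangle_i$, where $\langle\,,\rangle_i=\epsilon_i\,\rho_i\otimes\rho_\bi$. With $r_i=(\eta-\beta_i)^{-1}$,
\[\langle(v,c),(w,c')\rangle_i=\{r_{i-1}v,\ A_\bi w+\alpha_\bi c'\}_{i-1}-\{r_i(A_iv+\alpha_ic),\ w\}_i+\epsilon_icc'.\]
\end{theorem}

\begin{proof}
Ignore the symmetry conditions at first. A form as in (1) is then an isomorphism of flagged bundles $E\to E^\vee$, $t\mapsto\langle\,\cdot\,,t\rangle$, taking $e_\bi$ to $\epsilon_ie'_\bi$. There is at most one, since framed bundles have no nontrivial automorphisms.

By Theorem \ref{matrix} and Proposition \ref{dual}, such an isomorphism is the same as a family of isomorphisms $K_i:V_i\to V_i'$ which intertwine the maps $\beta$, $A$, $M_\xi$, $M_\psi$ and satisfy
\[K_\bi\alpha_\bi=\epsilon_i\alpha'_\bi,\qquad\gamma'_\bi K_{\bi-1}=\epsilon_i\gamma_\bi.\]
With $\{v,w\}_i=(K_{n-i}w)(v)$, these conditions are exactly \eqref{adj}.

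The symmetry conditions are now automatic. If $\langle s,t\rangle$ is a solution, so is $\epsilon\langle t,s\rangle$. If $\{v,w\}_i$ solves \eqref{adj}, so does $-\epsilon\{w,v\}_{n-i}$. In each case uniqueness makes the two equal. Thus (1) and (3) are equivalent.

The isomorphism acts on $P_\bi$ by $(w,c')\mapsto(K_{\bi-1}w,\epsilon_ic')$, so it pulls $\rho'_\bi$ back to $\epsilon_i\rho_\bi$. Proposition \ref{dual} and \eqref{key} then give the stated formulae, and hence (2). Conversely, (2) gives (1), because over $U$ the two flags are the coordinate flags of $\bigoplus P_i$.
\end{proof}

In particular $n_j=0$, $d_i=d_{n-i}$ and $m_\bi=-m_i$. The pairings also pass to the bow complex. They respect the generalised eigenspaces of the $\beta_i$. On the eigenspace of $z_j$, the proof of Proposition \ref{factor} identifies $M_{\xi_j}$ and $M_{\psi_j}$ with $M_\xi$ and $M_\psi$, up to a function of $\beta_0$. So these maps are self-adjoint as well.

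\begin{thebibliography}{99}

\bibitem{ADHM} M.~F. Atiyah, V.~G. Drinfeld, N.~J. Hitchin and Yu.~I. Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem{Charbonneau} B. Charbonneau and J. Hurtubise, \emph{Calorons, Nahm's equations on $S^1$ and bundles over $\bP^1\times\bP^1$}, Comm. Math. Phys. \textbf{280} (2008), 315--349.

\bibitem{Cherkis} S.~A. Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. \textbf{306} (2011), 449--483.

\bibitem{CH17} S.~A. Cherkis and J. Hurtubise, \emph{Monads for instantons and bows}, arXiv:1709.00145.

\bibitem{CH} S.~A. Cherkis and J. Hurtubise, \emph{Instantons and bows for the classical groups}, Q. J. Math. \textbf{72} (2021); arXiv:2007.04474, whose numbering we follow.

\bibitem{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

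\bibitem{Hurtubise} J. Hurtubise, \emph{The classification of monopoles for the classical groups}, Comm. Math. Phys. \textbf{120} (1989), 613--641.

\bibitem{HM} J. Hurtubise and M.~K. Murray, \emph{On the construction of monopoles for the classical groups}, Comm. Math. Phys. \textbf{122} (1989), 35--89.

\bibitem{Huybrechts} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Kleiman} S.~L. Kleiman, \emph{Relative duality for quasi-coherent sheaves}, Compositio Math. \textbf{41} (1980), 39--60.

\bibitem{Kuznetsov} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem{Nakajima} H. Nakajima, \emph{Instantons on ALE spaces for classical groups}, arXiv:1801.06286.

\bibitem{NT} H. Nakajima and Y. Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. \textbf{23} (2017), 2553--2633.

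\bibitem{Takayama} Y. Takayama, \emph{Nahm's equations, quiver varieties and parabolic sheaves}, Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 1--41.

\end{thebibliography}
\end{document}
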